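\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the size of planar Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected $d$-regular graph, $d\ge3$, is Ramanujan if its nontrivial
eigenvalues are at most $2\sqrt{d-1}$ in absolute value.
A planar Ramanujan graph with $84$ vertices is known, and circle packing
shows that there is none with more than $138$.
We prove that the maximum is exactly $84$.
The proof packs the sphere with conformal images of equilateral triangles,
and compares the Dirichlet energy of the graph with their area.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite, simple, connected, $d$-regular graph with $n$
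vertices, where $d\ge3$. List the eigenvalues of its adjacency matrix $A$ as
\[
d=\mu_1>\mu_2\ge\dots\ge\mu_n .
\]
The graph is called {\em Ramanujan} if every eigenvalue other than $\pm d$
satisfies $|\mu_i|\le2\sqrt{d-1}$. In other words, its nontrivial
eigenvalues lie in the spectrum of the $d$-regular tree.

There are infinitely many Ramanujan graphs of each degree \cite{LPS,MSS},
but only finitely many of them are planar. Indeed, Spielman and Teng
\cite{ST} showed that for planar $G$,
\begin{equation}\label{eST}
d-\mu_2\le 8d/n .
\end{equation}
It follows that a planar Ramanujan graph has at most $138$ vertices.
In the other direction, Koll\'ar, Fitzpatrick, Sarnak and Houck
\cite{KFSH}, in a study of layouts for superconducting circuits, gave a
fullerene with $84$ vertices as the largest planar Ramanujan graph they
knew. (Ramanujan fullerenes had been examined by computer in \cite{F},
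and to our recollection the number $84$ appears there as well.)
See \cite{KS} for more on the spectra of planar cubic graphs.
We know of no earlier work that narrows the range from $84$ to $138$ for
general planar graphs.

Here we determine the maximum.

\begin{theorem}\label{mainT}
The largest number of vertices in a planar Ramanujan graph is $84$.
\end{theorem}

The new part is the upper bound, which follows from an inequality for the
second eigenvalue alone.

\begin{theorem}\label{gapT}
Every connected planar cubic graph with $n\ge6$ vertices satisfies
\[
n<\frac{8\pi}{\sqrt3\,(3-\mu_2)}+\frac54+\frac{12}{n-4}.
\]
\end{theorem}

Since $n$ is even, this inequality gives the exact answer at some other
thresholds too. For example, $\mu_2\le\sqrt5$ forces $n\le20$, which is
attained by the dodecahedron, and $\mu_2\le2.757$ forces $n\le60$, which is
attained by the truncated icosahedron. At the Ramanujan threshold the first
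term on the right is $84.57\dots$, so an asymptotic estimate would not
suffice. The size of the error term decides the question.

Our starting point is the method by which Jonasson and Schramm \cite{JS}
bounded effective resistances in planar graphs. They represent the graph by
a circle packing, evaluate a smooth function at the centers, and bound the
discrete Dirichlet energy by the area of the disks, which is under control
because the disks do not overlap. The earlier bound (\ref{eST}) is of the
same kind, with the coordinate functions of the sphere in place of a
logarithm. Such a comparison loses a constant factor, and here we cannot
afford that. We therefore replace the disks by curved triangles that leave no
gaps. These are supplied by the genus zero case of the uniformization
theorem (see \cite{Fo}):

\begin{theorem}\label{unif}
Every Riemann surface homeomorphic to the sphere admits a conformal
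bijection onto the unit sphere $S^2\subset\RR^3$.
\end{theorem}

Several other ingredients are borrowed. Surfaces made of equilateral
triangles were used in place of circle packings by Gill and Rohde \cite{GR}.
The use of a balanced conformal map as a test function is due to Hersch
\cite{H}, and eigenvalue bounds for surfaces were carried over to graphs, up
to constant factors, in \cite{K,AC}. We sample a function by averaging it
along the sides of the triangles, as in the finite element of Crouzeix and
Raviart \cite{CR}. Our main lemma is modeled on the lower eigenvalue bounds
obtained from that element in \cite{CG,L}. It treats the two symmetry types of
functions on the triangle separately, which gives the precision we need.

\medskip
The argument does not list the extremal graphs, and it does not determine the
largest planar Ramanujan graphs of degrees $4$ and $5$. We leave these
questions open.

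\section{Preliminaries}

Let $G$ be connected and cubic. For a function $m:E\to\RR$, write
\[
a_v:=\frac13\sum_{e\ni v}m_e,\qquad
q_v:=\frac13\sum_{e\ni v}(m_e-a_v)^2
\]
for its mean and variance around the vertex $v$. If $\sum_e m_e=0$, then
\begin{equation}\label{eGap}
(3-\mu_2)\sum_v(a_v^2+q_v)\le6\sum_v q_v .
\end{equation}
To see this, let $B$ be the $V\times E$ incidence matrix, with entries $0$
and $1$. The matrices $B^TB$ and $BB^T=3I+A$ have the same nonzero
eigenvalues, and the top eigenvector of $B^TB$ is constant. Hence
$|Bm|^2\le(3+\mu_2)|m|^2$. Now substitute $|Bm|^2=9\sum_v a_v^2$ and
$|m|^2=\frac32\sum_v(a_v^2+q_v)$.

Let $T\subset\RR^2$ be an equilateral triangle with side $1$, centered at the
origin. Its area is $\sqrt3/4$ and its inradius is $1/\sqrt{12}$.
We write $\av f$ for the average of $f$ over $T$. For the position vector $z$
and any $\xi\in\RR^2$,
\begin{equation}\label{eMom}
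\av{|z|^2}=\frac1{12},\qquad \av{(\xi\cdot z)^2}=\frac{|\xi|^2}{24}.
\end{equation}
The first positive Neumann eigenvalue of $T$ goes back to Lam\'e. It gives,
for $f$ in the Sobolev space $H^1(T)$,
\begin{equation}\label{ePoin}
\av{|\nabla f|^2}\ge\Lambda\,\av{(f-\av f)^2},
\qquad \Lambda:=\frac{16\pi^2}9>17.5 .
\end{equation}
For a proof, extend $f$ to the plane by repeated reflection in the sides of
$T$. The extension is periodic under a triangular lattice of spacing
$\sqrt3$, so each of its nonconstant Fourier modes has frequency at least
$4\pi/3$.

We shall also use the fact that in any inner product space, for $0<\nu<K$,
\begin{equation}\label{eCS}
K\|y\|^2-\nu\|x+y\|^2\ge-\frac{\nu}{1-\nu/K}\,\|x\|^2 .
\end{equation}
This is the inequality $\|x+y\|^2\le\|x\|^2/(1-c)+\|y\|^2/c$ with
$c=\nu/K$.

Finally, to obtain test functions of mean zero we need Hersch's
normalization \cite{H}.

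\begin{lemma}\label{lH}
Let $\sigma$ be a Borel probability measure on $S^2$ without atoms. There is
a conformal bijection $g:S^2\to S^2$ with $\int g\,d\sigma=0$.
\end{lemma}

Here is the standard argument. For $|\xi|<1$ the map
\[
g_\xi(x):=\xi+(1-|\xi|^2)\frac{x+\xi}{|x+\xi|^2}
\]
is a M\"obius transformation of $S^2$. As $\xi\to\xi_0\in S^2$, we have
$g_\xi(x)\to\xi_0$ for every $x\ne-\xi_0$. Thus
$\xi\mapsto\int g_\xi\,d\sigma$ extends continuously to the closed unit ball
and is the identity on its boundary. Such a map has a zero.

\section{Proof of Theorem~\ref{mainT}}

We first dispose of the lower bound. It is known from \cite{KFSH}, but we
give an example that can be verified by hand, namely the fullerene $C_{84}$
with tetrahedral symmetry.

Let $s,t,u$ be the reflections of $\RR^3$ with unit normals
$(-\frac12,-\frac12,\frac1{\sqrt2})$, $(1,0,0)$ and $(0,1,0)$, respectively.
They satisfy $(st)^3=(su)^3=(tu)^2=1$ and generate the symmetry group
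$W\cong S_4$ of a regular tetrahedron. For each $w\in W$ take vertices
$P_w,Q_w,H_w,R_w$, and identify $R_w$ with $R_{wt}$. Take as edges
\[
Q_wP_w,\quad Q_wH_w,\quad Q_wR_w,\quad
P_wP_{ws},\quad P_wP_{wt},\quad H_wH_{ws},\quad H_wH_{wu},\quad R_wR_{wu}.
\]
This defines a connected cubic graph with $3\cdot24+12=84$ vertices.

To see that it is planar, recall that the mirrors of $W$ cut $S^2$ into $24$
triangles, one of which has its sides on the mirrors of $s$, $t$ and $u$.
In this triangle put $P$ near the corner between the sides $s$ and $t$, and
join it to those two sides. Put $H$ near the corner between the sides $s$ and
$u$, and do the same. Put $R$ on the side $t$ near the third corner, and join
it to that corner along the side. Put $Q$ in the middle, and join it to $P$,
$H$ and $R$. The images of this picture under $W$ form a plane drawing of the
graph.

Set $\rho:=2\sqrt2$ and $\epsilon:=3-\rho=0.17157\dots$. We check that
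$\mu_n\ge-\rho$. The twelve pentagons $P_wQ_wR_wQ_{wt}P_{wt}$ are disjoint and
cover all vertices except the $H_w$. On a pentagon,
\[
\sum_i(x_i+x_{i+1})^2\ge\gamma\sum_i x_i^2,\qquad
\gamma:=\frac{3-\sqrt5}2=0.38196\dots .
\]
Also $(y+z)^2+\gamma y^2\ge\epsilon(y^2+z^2)$ for all real $y,z$, because
\[
(1+\gamma-\epsilon)(1-\epsilon)>1.21\cdot0.828>1 .
\]
Apply the first inequality to the pentagons and the second to the edges
$Q_wH_w$. Since $\gamma>\epsilon$, we get
\[
x^T(3I+A)x=\sum_{\{v,v'\}\in E}(x_v+x_{v'})^2\ge\epsilon|x|^2
\]
for all $x:V\to\RR$, and so $\mu_n\ge-\rho$.

Next we check that $\mu_2<\rho$. The vertices other than the $Q_w$ induce a
graph of maximal degree $2$, so the corresponding block of $\rho I-A$ is
positive definite. It therefore suffices to show that the Schur complement of
this block has at most one nonpositive eigenvalue. Letting $W$ act on $\RR^W$
by right translation, the Schur complement is
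\[
M=\rho-(\rho-s-t)^{-1}-(\rho-s-u)^{-1}-(\rho-u)^{-1}(1+t).
\]
We may examine $M$ in each irreducible representation of $W$ separately. The
trivial one occurs once in $\RR^W$, so we need $M$ to be positive definite in
all the others.

The eigenvalues of $s+t$ lie in $\{\pm1,\pm2\}$, and $2$ occurs only if $s$
and $t$ fix a common nonzero vector. The same holds for $s+u$. Each of these
two pairs generates a point stabilizer in $S_4$. By Frobenius reciprocity, the
only nontrivial irreducible representation with such a fixed vector is the
defining one on $\RR^3$. In every other nontrivial one,
\[
M\ge\rho-\frac1{\rho-1}-\frac1{\rho-1}-\frac2{\rho-1}>0 .
\]
On $\RR^3$, with $r:=\sqrt2$, we have
\[
14(\rho-s-t)^{-1}=
\begin{pmatrix}4r-1&-1&r\\-1&6r+5&2r+2\\ r&2r+2&5r+3\end{pmatrix}.
\]
Exchanging the first two coordinates gives $14(\rho-s-u)^{-1}$, and
$14(\rho-u)^{-1}(1+t)$ is diagonal with entries $0$, $8r-4$, $8r+4$. Hence
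\[
14M=\begin{pmatrix}18r-4&2&-3r-2\\2&10r&-3r-2\\-3r-2&-3r-2&10r-10\end{pmatrix}.
\]
The leading principal minors are $18r-4$, $356-40r$ and $8(430r-607)$. They
are positive, the last because $2\cdot430^2=369800>368449=607^2$. So the graph
is Ramanujan.

\medskip
We now come to the upper bound. It rests on the following inequality for a
single triangle.

\begin{lemma}\label{lT}
Let $f\in H^1(T)$, and let $m_1,m_2,m_3$ be the averages of $f$ over the
sides of $T$. Put $a:=\frac13\sum_i m_i$ and $q:=\frac13\sum_i(m_i-a)^2$.
Let $0<\nu\le10$ and $\nu':=\nu/(1-\nu/\Lambda)$, so that $0<\nu'<24$. Then
\[
\av{|\nabla f|^2}-\nu\av{f^2}\ \ge\ (24-\nu')\,q-\frac{\nu}{1-\nu'/48}\,a^2 .
\]
\end{lemma}

{\noindent\em Proof of Theorems \ref{gapT} and \ref{mainT} from Lemma
\ref{lT}.}
Let $G$ be a connected cubic graph embedded in the sphere, with $n\ge6$.
For each vertex $v$ take a copy $T_v$ of $T$, and label its sides, in
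counterclockwise order, by the edges at $v$ in their counterclockwise order.
Glue sides with the same label isometrically and compatibly with the
orientations. Since $G$ is connected, its faces are disks, and the resulting
surface $S$ is the sphere with the triangulation dual to $G$.

The Euclidean metric of the triangles gives a conformal structure on $S$ away
from the corners. At a corner where $k$ triangles meet, the chart
$\zeta\mapsto\zeta^{6/k}$ extends this structure. By Theorem~\ref{unif} there
is a conformal bijection $\phi=(\phi_1,\phi_2,\phi_3):S\to S^2$. The sets
$\phi(T_v)$ form our packing. By conformality, $|\nabla\phi|^2$ is twice the
Jacobian of $\phi$, and so
\[
\sum_v\int_{T_v}|\nabla\phi|^2=2\sum_v{\rm area}\,\phi(T_v)=8\pi .
\]
In particular, each $\phi_j$ is continuous and belongs to $H^1(T_v)$. Writing
$\av\cdot_v$ for the average over $T_v$, we have
\begin{equation}\label{eArea}
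\sum_{j,v}\av{|\nabla\phi_j|^2}_v=\frac{32\pi}{\sqrt3},\qquad
\sum_{j,v}\av{\phi_j^2}_v=n .
\end{equation}

For $e\in E$, let $m_e^j$ be the average of $\phi_j$ over the side labeled
$e$. Apply Lemma~\ref{lH} to the image under $\phi$ of normalized length
measure on the union of the sides. After replacing $\phi$ by $g\circ\phi$,
which preserves (\ref{eArea}), we have $\sum_e m_e^j=0$ for $j=1,2,3$. Let
$a_v^j$ and $q_v^j$ be the mean and variance of $m^j$ around $v$, and set
\[
X:=\sum_{j,v}(a_v^j)^2,\qquad Y:=\sum_{j,v}q_v^j .
\]
Summing (\ref{eGap}) over $j$ gives
\begin{equation}\label{eXY}
(3-\mu_2)(X+Y)\le6Y .
\end{equation}
Summing Lemma~\ref{lT} over $j$ and $v$, and using (\ref{eArea}), gives
\begin{equation}\label{eSum}
\frac{32\pi}{\sqrt3}-\nu n\ \ge\ (24-\nu')\,Y-\frac{\nu}{1-\nu'/48}\,X
\qquad(0<\nu\le10).
\end{equation}

For $\nu=10$ the left side of (\ref{eSum}) is negative, since
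$32\pi/\sqrt3<60$. Thus $X>0$, and then $Y>0$ by (\ref{eXY}). Now choose
\[
\nu:=\frac{32\pi}{\sqrt3\,n},\qquad
\theta:=\frac\nu\Lambda=\frac{6\sqrt3}{\pi n}.
\]
The left side of (\ref{eSum}) vanishes, and therefore
\[
\frac XY\ge\frac{(24-\nu')(1-\nu'/48)}{\nu}
\ge\frac{24-\frac32\nu'}{\nu}=\frac{24}\nu-\frac{3}{2(1-\theta)} .
\]
Together with (\ref{eXY}), this yields
\[
\frac6{3-\mu_2}\ge1+\frac XY\ge\frac{24}\nu-\frac12-\frac{3\theta}{2(1-\theta)} .
\]
Multiplying by $n\nu/24=4\pi/(3\sqrt3)$, we obtain
\[
\frac{8\pi}{\sqrt3\,(3-\mu_2)}\ge n-\frac{2\pi}{3\sqrt3}-\frac{12}{n-6\sqrt3/\pi}.
\]
Since $2\pi/(3\sqrt3)<5/4$ and $6\sqrt3/\pi<4$, Theorem~\ref{gapT} follows.

Now let $G$ be a planar Ramanujan graph. By Euler's formula, $d\le5$. If
$d=5$, then (\ref{eST}) gives $n\le40$. If $d=4$, it gives
$n\le32/(4-2\sqrt3)<60$. If $d=3$, then $n$ is even, and
\[
\frac{8\pi}{\sqrt3\,(3-\mu_2)}\le\frac{8\pi}{\sqrt3}\,(3+2\sqrt2)
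<14.511\cdot5.8285<84.58 .
\]
For $n\ge86$, Theorem~\ref{gapT} would then give
\[
n<84.58+1.25+0.15<86,
\]
a contradiction. Hence $n\le84$, which proves Theorem~\ref{mainT}.
\hfill$\Box$

\medskip\noindent
{\bf Remark.} Suppose that a cubic graph has orientable genus $h$. An
embedding of minimal genus is cellular, so the same gluing produces a Riemann
surface of genus $h$. It has a nonconstant holomorphic map to $S^2$ of some
degree $k\le\lfloor(h+3)/2\rfloor$ (see \cite{GH}). Using this map as $\phi$,
in the manner of Yang and Yau \cite{YY}, multiplies the first sum in
(\ref{eArea}) by $k$. The argument then applies with $n/k$ in place of $n$,
provided $n/k\ge6$. Consequently a cubic Ramanujan graph of genus $h$ has fewer
than $86\lfloor(h+3)/2\rfloor$ vertices.

\bigskip
{\noindent\em Proof of Lemma \ref{lT}.}
Let $f_0$ be the average of $f$ over the three rotations of $T$, and let
$f_1:=f-f_0$. Both $\av{f^2}$ and $\av{|\nabla f|^2}$ are invariant under the
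rotations, so $f_0$ and $f_1$ are orthogonal for both of these quadratic forms.
We may therefore estimate the two parts separately. Note that $f_0$ has average
$a$ on every side, while $f_1$ has average $m_i-a$ on the $i$th side and
$\av{f_1}=0$.

We begin with $f_0$. Set $b:=\av{f_0}-a$, and apply the divergence theorem to
the vector field $(f_0-a)z$. The normal component of $z$ is constant on
$\partial T$, so the boundary term vanishes, and
\[
2b+\av{z\cdot\nabla f_0}=0 .
\]
By the Cauchy--Schwarz inequality and (\ref{eMom}), it follows that
$\av{|\nabla f_0|^2}\ge48b^2$. On the other hand, (\ref{ePoin}) gives
\[
\av{f_0^2}\le(a+b)^2+\Lambda^{-1}\av{|\nabla f_0|^2}.
\]
Combining the two, and applying (\ref{eCS}) with $K=48(1-\nu/\Lambda)$, for
which $\nu/K=\nu'/48<1$, we find
\begin{equation}\label{e0}
\av{|\nabla f_0|^2}-\nu\av{f_0^2}
\ge48\Bigl(1-\frac\nu\Lambda\Bigr)b^2-\nu(a+b)^2
\ge-\frac{\nu}{1-\nu'/48}\,a^2 .
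\end{equation}

For $f_1$, let $n_1,n_2,n_3$ be the outer unit normals of $T$. The midpoints of
the sides are $n_i/\sqrt{12}$. Since the numbers $m_i-a$ add up to $0$, there is
a linear function $\ell(z)=\xi\cdot z$ with these values at the midpoints, and
hence with the same side averages as $f_1$. We have
\[
q=\frac13\sum_i\frac{(\xi\cdot n_i)^2}{12}=\frac{|\xi|^2}{24}.
\]
Thus $\av{|\nabla\ell|^2}=24q$, and $\av{\ell^2}=q$ by (\ref{eMom}).

Put $\psi:=f_1-\ell$. Its average over each side is $0$, so the divergence
theorem gives $\av{\nabla\psi}=0$. Hence $\nabla\psi$ is orthogonal to the
constant field $\nabla\ell$. Also $\av\psi=0$, so (\ref{ePoin}) gives
\[
\av{|\nabla f_1|^2}=24q+\av{|\nabla\psi|^2}\ge24q+\Lambda\av{\psi^2}.
\]
Now (\ref{eCS}) with $K=\Lambda$ yields
\begin{equation}\label{e1}
\av{|\nabla f_1|^2}-\nu\av{f_1^2}
\ge24q+\Lambda\av{\psi^2}-\nu\av{(\ell+\psi)^2}
\ge(24-\nu')\,q .
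\end{equation}
Adding (\ref{e0}) and (\ref{e1}) proves the lemma.
\hfill$\Box$

\end{document}
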